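# Counterexamples to Kåhrström's conjecture and the indecomposability conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kåhrström's conjecture proposes a complete answer, in terms of Kazhdan–Lusztig combinatorics, to Kostant's problem for the simple modules in the principal block of category $\mathcal O$ for $\mathfrak{sl}_n$. We show that it is false for every $n\ge 19$. We also disprove the Kildetoft–Mazorchuk conjecture that, in type $A$, an indecomposable projective functor sends a simple module to an indecomposable module or to zero. That conjecture fails exactly when $n\ge 8$. The proofs need no computer.

## 1. Introduction

Let $\mathcal O_0$ be the principal block of category $\mathcal O$ for $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$. Its simple modules $L_y$ and its indecomposable projective functors $\theta_x$ are indexed by $W=S_n$. A module $L$ is *Kostant positive* if $U(\mathfrak g)$ surjects onto the algebra $\mathcal L(L,L)$ of ad-finite linear endomorphisms of $L$. Kostant's problem [J] asks which modules are positive.

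Mazorchuk and Stroppel [MS1] found the first negative simple highest weight module in type $A$ by studying the modules $\theta_xL_y$. They also reduced the problem for the $L_y$ to involutions [MS2, Theorem 61]. Later work has centred on two conjectures about these modules.

**Kåhrström's conjecture** [KMM, Conjecture 1.2]. *For an involution $d\in S_n$ the following are equivalent.*

- (a) *$L_d$ is Kostant positive.*
- (b) *The nonzero modules $\theta_xL_d$, $x\in S_n$, are pairwise non-isomorphic.*
- (c) *Their classes in the graded Grothendieck group are pairwise distinct.*
- (d) *Their classes in the ungraded Grothendieck group are pairwise distinct.*

**Indecomposability conjecture** [KiM, Conjecture 2]. *For all $x,y\in S_n$, the module $\theta_xL_y$ is indecomposable or zero.*

**Previous results.**

- Kostant's problem for the $L_y$ is solved for $n\le7$ [KåM, KMM, CM1], for fully commutative $y$ [MMM], and for the shapes $(n-2,1,1)$ and $(n-3,2,1)$ [CM3].
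- The indecomposability conjecture holds in all these cases [CMZ, CM1, MMM, CM3].
- Kåhrström's conjecture was confirmed in small ranks [KMM], for fully commutative involutions [MMM], and for the shape $(n-2,1,1)$ [CM3].
- In general, (a) implies both (b) and the indecomposability of all nonzero $\theta_xL_d$ [KMM, Proposition 8.14]. The published proof of the converse has a gap, which Ko and Mazorchuk recently repaired in the solved cases above [KoM].

We disprove both conjectures.

**Theorem A.** *Let*
$$d=(2\;10)(3\;11)(4\;13)(6\;14)(7\;15)(8\;17)(9\;18)\in S_{19}.$$
*Then $d$ satisfies* (d), *and hence* (b) *and* (c), *but $L_d$ is Kostant negative.*

Thus none of the three proposed criteria implies Kostant positivity.

**Theorem B.** *For $x=43628571$ and $y=48372615$ in $S_8$, with the labelling of Section 2, the module $\theta_xL_y$ is nonzero and decomposable.*

**Corollary C.** *The implication* (b)$\Rightarrow$(a) *fails for every $n\ge19$. The indecomposability conjecture holds for $\mathfrak{sl}_n$ if and only if $n\le7$.*

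The obstruction in Theorem A is a homomorphism $\theta_xL_d\to\theta_{x'}L_d$ of degree one that does not come from a natural transformation (Section 4). To prove (d), we show that five left cells separate all left cells of a given shape below $d$ (Section 5). We then show that the class of $\theta_xL_d$ determines which of these five cells lie above $x$ (Section 6).

We do not claim that $19$ is minimal. We also do not decide whether all nonzero $\theta_xL_d$ are indecomposable for this $d$.

## 2. Conventions and standard facts

### Cells

Permutations are written in one-line notation, and $\operatorname{Des}(x)=\{i:x(i)>x(i+1)\}$. Let $C_x=\sum_u p_{u,x}H_u$ be the Kazhdan–Lusztig basis, with $p_{u,x}\in v\mathbb Z[v]$ for $u\ne x$. Write $C_xC_y=\sum_z h_{x,y,z}C_z$. The function $\mu$ is taken to be symmetric.

We write $x\le_Ly$ if some $h_{u,x,y}$ is nonzero, so the identity $e$ is minimal. The Robinson–Schensted tableaux of $x$ are $P(x)$ and $Q(x)$. If their shape is $\operatorname{sh}(x)=\lambda$, then Lusztig's function is $a(x)=\sum_i(i-1)\lambda_i$.

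We use the following facts [KL, BV, L1, G2].

**(K1)** Left cells are the fibres of $Q$, and right cells are the fibres of $P$. Left cell modules of the same shape are absolutely irreducible, and the bijection of bases preserving $P$ is an isomorphism between them. If $x\le_Ly$, then $\operatorname{Des}(x)\subseteq\operatorname{Des}(y)$ and $\operatorname{sh}(x)\trianglerighteq\operatorname{sh}(y)$. If moreover $a(x)=a(y)$, then $x\sim_Ly$. If $x\le y$ in the left weak order, then $x\le_Ly$.

**(K2)** If $x\le_Ly$, the same relation holds between their patterns on any interval of positions.

**(K3)** Suppose $x$ and $y$ differ only by a rearrangement of an interval of values. Then $\mu(x,y)$, and $h_{u,x,y}$ for $u$ permuting these values, can be computed from the patterns formed by these values. In particular, a relation $\le_L$ between the patterns implies $x\le_Ly$. The assertion about $\mu$ also holds for an interval of positions.

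**(K4)** If $\mu(x,y)\neq0$, then $x,y$ are Bruhat comparable and their lengths have opposite parity. If moreover $x<y$ and $s$ is a right (left) descent of $y$ but not of $x$, then $y=xs$ (respectively $y=sx$). When the lengths differ by one, $\mu(x,y)$ is $1$ if $x,y$ differ by a transposition, and $0$ otherwise.

**(K5)** If the values $i,i+1,i+2$ do not occur in monotone order in $x$, let $\kappa_i x$ be obtained by interchanging the leftmost and the rightmost of them. Then $\kappa_ix\sim_Lx$, and $\mu(\kappa_ix,\kappa_iy)=\mu(x,y)$ whenever both sides are defined.

### Words

Let $\mathbf m$ be a composition of $n$, with Young subgroup $W_{\mathbf m}$ and longest element $w_{\mathbf m}$. A *word of content $\mathbf m$* has $m_i$ letters equal to $i$. It stands for the permutation obtained by numbering its letters in increasing order, with equal letters numbered **from right to left**. For example, $1212$ stands for $2413$.

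These words are exactly the longest representatives of the cosets $W_{\mathbf m}x$. Such a word satisfies $a(x)\ge\ell(w_{\mathbf m})$, with equality only if $P(x)=P(w_{\mathbf m})$. Its tableau $Q(x)$ is computed by row insertion in which a letter bumps the leftmost entry greater than or equal to it. Every assertion below about the tableau of an explicit word is a direct insertion of this kind.

### Category $\mathcal O$

So that functors act on the left, we invert the usual labels. Thus $L_y=L(y^{-1}\cdot0)$, its projective cover is $P_y$, and $\theta_xP_e=P_x$. This does not affect either conjecture.

We use the standard graded lifts [BGS, St]. The ungraded Grothendieck group is $\mathbb ZW$, and $[\theta_xM]=C_x[M]$. By adjunction, the graded multiplicities are
$$[\theta_xL_y:L_z]=h_{x^{-1},z,y}.\tag{1}$$
This formula and adjunction give the following.

**(O)** The module $\theta_xL_y$ is nonzero if and only if $x\le_Ly^{-1}$. Its composition factors $L_z$ satisfy $z\le_Ly$. Those in its top or socle satisfy $z\sim_Ly$.

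Let $T^{\rm on}$ and $T^{\rm out}$ be the translations onto and out of the wall with stabiliser $W_{\mathbf m}$. The singular block is positively graded. Its simple modules are $\bar L_z=T^{\rm on}L_z$, where $z$ is a word of content $\mathbf m$, and $T^{\rm on}$ kills the other $L_z$. We have $T^{\rm out}T^{\rm on}=\theta_{w_{\mathbf m}}$. The functor $T^{\rm on}T^{\rm out}$ is a sum of shifts of the identity, with graded multiplicity
$$\pi_{\mathbf m}=\sum_{w\in W_{\mathbf m}}v^{2\ell(w)-\ell(w_{\mathbf m})}.$$

If $x$ is a word of content $\mathbf m$, then $\theta_x=T^{\rm out}\bar\theta_x$ for a projective functor $\bar\theta_x$ [BG]. So, for words $x,z$ of content $\mathbf m$,
$$[\bar\theta_xL_y:\bar L_z]=h_{x^{-1},z,y}/\pi_{\mathbf m}.\tag{2}$$

## 3. The extreme layers

The next lemma is a version of Springer's formula for $\mu$; see [L2].

**Lemma 1.** *Let $d$ be any involution, and suppose $a(x)<a(d)$. Then $\theta_xL_d$ lives in degrees $i$ with $|i|\le a(d)-1$. Each of its components in degrees $\pm(a(d)-1)$ is*
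$$\bigoplus_{z\sim_Ld}L_z^{\oplus\mu(x,z)}.$$

*Proof.* The Laurent polynomial $h_{x^{-1},z,w}$ is invariant under $v\mapsto v^{-1}$. It has degree at most $a(w)$, and equality forces $a(x)=a(z)=a(w)$ [L1, Chapters 14–15]. This proves the first claim. The two extreme components lie in the top and the socle, so by (O) they involve only $z\sim_Ld$.

Fix such a $z$. Computing the coefficient of $H_e$ in $C_{x^{-1}}C_z$ in two ways gives
$$\sum_up_{u,x}p_{u,z}=\sum_wh_{x^{-1},z,w}\,p_{e,w}.$$
The coefficient of $v$ on the left is $\mu(x,z)$. On the right, $p_{e,w}\in v^{a(w)}\mathbb Z[v]$, and its coefficient of $v^{a(w)}$ is $1$ for involutions and $0$ otherwise. Hence $\mu(x,z)$ is the sum, over involutions $w$, of the coefficients of $v^{1-a(w)}$ in $h_{x^{-1},z,w}$.

Suppose $w$ contributes. Then $z\le_Lw$, so $a(w)>a(x)$, and $L_z$ lies in an extreme component of $\theta_xL_w$. Thus $w\sim_Lz$, which forces $w=d$. ∎

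From here to the end of Section 6, $d$ is the involution of Theorem A:
$$d=(1,10,11,13,5,14,15,17,18\mid2,3,12,4,6,7,16,8,9,19).$$
The bar separates the *left part* (positions 1–9) from the *right part* (positions 10–19). We have
$$Q(d)=\begin{matrix}1&2&3&4&6&7&8&9&19\\5&11&12&14&15&16&18\\10&13&17\end{matrix}$$
so $\operatorname{sh}(d)=(9,7,3)$, $a(d)=13$ and $\operatorname{Des}(d)=\{4,9,12,16\}$. Put $M_x=\theta_xL_d$ and $\bar M_x=\bar\theta_xL_d$.

## 4. The module $L_d$ is Kostant negative

Let $\mathbf m=(3,2^8)$, so that $\ell(w_{\mathbf m})=11$. Consider three words of this content:
$$\begin{aligned}
x&=123456789\mid1231456789,\\
x'&=123415678\mid1234569789,\\
z&=123415679\mid1243568789.
\end{aligned}$$
Both $x$ and $x'$ have shape $(9,9,1)$, and $Q(z)=Q(d)$. By Lemma 1 and (2), the modules $\bar M_x$ and $\bar M_{x'}$ live in degrees $-1,0,1$. Their components in degrees $\pm1$ are given by the $\mu$-values between $x$, respectively $x'$, and the left cell of $d$.

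**Step 1: $\bar M_x$ has $\bar L_z$ as a quotient in degree $-1$.**

We show that $\mu(x,z)=1$. As permutations, $x$ and $z$ agree in positions 1–4 and 17–19, and both have the value $19$ in position 9. Delete these entries using (K3). Then apply (K5) and (K3) as follows, renumbering after each deletion.

| Operation | $x$ | $z$ |
|---|---|---|
| initial deletions | $7,9,10,11,2,3,4,1,5,6,8$ | $2,7,9,10,1,3,5,4,6,8,11$ |
| $\kappa_1$, then $\kappa_2$ | $7,9,10,11,1,2,4,3,5,6,8$ | $4,7,9,10,1,2,5,3,6,8,11$ |
| delete $1,2,3$ | $46781235$ | $14672358$ |
| $\kappa_5$, then $\kappa_6$ | $45681237$ | $14582367$ |
| delete $7,8$ | $456123$ | $145236$ |
| $\kappa_2$, then $\kappa_1$ | $256134$ | $235146$ |
| delete $1,2$ | $3412$ | $1324$ |

Since $p_{1324,3412}=v+v^3$, we get $\mu(x,z)=1$.

**Step 2: $\bar M_{x'}$ is concentrated in degree $0$, and hence is semisimple.**

Otherwise there is a word $u\sim_Ld$ of content $\mathbf m$ with $\mu(x',u)\ne0$. Since $12\in\operatorname{Des}(u)\setminus\operatorname{Des}(x')$, (K4) gives $u<x'$ or $u=x's_{12}$. In either case the left part of $u$ contains no letter $9$.

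Since $Q(u)=Q(d)$, this left part has an increasing subsequence of length $8$, which must be $1,2,\dots,8$. One of the two letters $9$ occurs before position 19. So the first 18 letters of $u$ contain an increasing subsequence of length $9$. But the first row of $Q(d)$ has only eight entries that are at most $18$, a contradiction.

**Step 3: $\bar L_z$ occurs in $\bar M_{x'}$.**

Let
$$z_0=123415678\mid1233568789.$$
This word has content $\mathbf k=(3,2,3,1,2,2,2,3,1)$, and $Q(z_0)=Q(d)$. Since $\ell(w_{\mathbf k})=13$, it is the only word of content $\mathbf k$ that is $\le_Ld$.

The permutations $x',z_0,z$ differ only in the arrangement of the values 6–9 and of the values 16–19. The respective pairs of patterns are
$$(2413,\,2413),\qquad(3421,\,3214),\qquad(2431,\,4213).$$
In $S_4$, the product
$$C_{s_1s_2s_1}C_{2413}=(v+v^{-1})(C_{s_1}C_{s_2}-1)C_{2413}$$
contains $C_{3421}$ and $C_{3214}$. Indeed, both permutations have left descent $s_1$ and are Bruhat neighbours of $s_2\cdot2413=3412$.

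By (K3) and positivity, $C_{z_0}$ therefore occurs in $C_{w_{\mathbf k}}C_{x'}$. So $\theta_{w_{\mathbf k}}M_{x'}\ne0$, and $M_{x'}$ has a composition factor labelled by a word of content $\mathbf k$. This factor must be $L_{z_0}$.

By Step 2, $M_{x'}$ is the direct sum of the modules $\theta_{w_{\mathbf m}}L_u$, taken over the constituents $\bar L_u$ of $\bar M_{x'}$. By (1), one of these $u$ has the property that $C_u$ occurs in $C_{w_{\mathbf m}}C_{z_0}$. This product is a scalar multiple of $C_{s_{18}}C_{s_8}C_{z_0}$. As $z_0\le_Lu\le_Ld$, we may compute in the cell module of $d$.

Let $C_w$ occur in $C_{s_8}C_{z_0}$, with $w\sim_Ld$. The left descents of $w$ include $s_8$ and all generators of $W_{\mathbf k}$ other than $s_7$, since these commute with $s_8$. They do not include $s_7$, for otherwise $a(w)\ge16$. By (K4), $w=\kappa_7z_0$.

The same argument applies to multiplication by $C_{s_{18}}$, where a left descent $s_{17}$ would force an $a$-value of at least $15$. Hence $u=\kappa_{17}\kappa_7z_0=z$.

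**Step 4: conclusion.**

Steps 1–3 give a nonzero map $\bar M_x\twoheadrightarrow\bar L_z\hookrightarrow\bar M_{x'}$ of degree one. The functor $T^{\rm out}$ is faithful, so we obtain a nonzero map
$$f:\theta_xL_d\longrightarrow\theta_{x'}L_d$$
of degree one.

For finite-dimensional modules $V,V'$ we have
$$\operatorname{Hom}_{\mathfrak g}(V\otimes L_d,V'\otimes L_d)=\big(\operatorname{Hom}_{\mathbb C}(V,V')\otimes\mathcal L(L_d,L_d)\big)^{\mathfrak g}.$$
Suppose $L_d$ is Kostant positive. Then every such map lifts to $(\operatorname{Hom}_{\mathbb C}(V,V')\otimes U(\mathfrak g))^{\mathfrak g}$, so it is the value of a natural transformation. Passing to direct summands and homogeneous components, $f$ is the value of a natural transformation $\eta:\theta_x\to\theta_{x'}$ of degree one.

On modules with the trivial central character, $\eta$ is determined by its value on the dominant Verma module $P_e$ [BG, Theorem 3.5]. So there is a nonzero map $P_x\to P_{x'}$ of degree one, which means that $\mu(x,x')\ne0$.

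However, $\operatorname{Des}(x)=\{9,12\}$ and $\operatorname{Des}(x')=\{4,9,16\}$ are incomparable, and $x'$ is not of the form $xs$. By (K4), $\mu(x,x')=0$. This contradiction shows that $L_d$ is Kostant negative.

## 5. The left cells below $d$

We transfer $\le_L$ to tableaux, and call $T$ *admissible* if $T\le_LQ(d)$. An admissible tableau has at most three rows, and its descents lie in $\{4,9,12,16\}$. Its *type* consists of two pieces of data:

- the set $\operatorname{Des}(T)\cap\{4,12,16\}$;
- whether or not $10$ lies in its third row.

Put $K=\operatorname{Des}(T)\cap\{12,16\}$ and $s_K=\prod_{c\in K}s_c$. Let $x$ be the *column word* of $T$, whose $i$-th letter is the number of the column containing $i$. Then $Q(x)=T$.

The left and right parts of $d$ lie in the left cells of $s_4$ and of $s_{12}s_{16}$. By (K2) and a comparison of $a$-values, the left part of $x$ is $123456789$ or $123415678$, and the right part of $x$ lies in the left cell of $s_K$.

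Suppose $4\in\operatorname{Des}(T)$. The first column of $T$ is $\{1,5\}$ or $\{1,5,t\}$. In the second case $t-1$ is a descent, so $t\in\{10,13,17\}$. If $t=17$, then $12\notin K$, since otherwise positions $12,13,17$ would give a decreasing subsequence of length three in the right part.

Let $x^-$ be obtained from $x$ by deleting all letters $1$, keeping the names of the other positions. It is the column word of $T$ with its first column removed, and its left part is increasing. There are three cases.

1. **There is no third row.** The right part of $x^-$ lies in the cell of $s_K$.
2. **$t=10$.** The right part of $x^-$ again lies in the cell of $s_K$, by (K2).
3. **$t=1+\min K$.** The deleted entry is the smallest in the right part of $x$, and at most six entries follow it. So it lies in no longest increasing subsequence of that part, as these have length $10-|K|\ge8$. The right part of $x^-$ is therefore increasing if $|K|=1$. If $|K|=2$, it has shape $(8,1)$ and a descent at $16$. In both cases it lies in the cell of $s_{K\setminus\{\min K\}}$.

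**Lemma 2.** *An admissible tableau is determined by its shape and type.*

*Proof.* By Pieri's rule and jeu de taquin, a standard tableau whose $m$ smallest entries lie in the first row is determined by its shape and the rectification of the remaining entries. That rectification is the recording tableau of the corresponding part of its column word.

If $4\notin\operatorname{Des}(T)$, apply this to $T$ with $m=9$. Otherwise, the shape and type determine which of the three cases occurs, and hence the first column. Apply the same fact to $T$ with its first column removed, with $m=7$. ∎

Define five tableaux of shape $(9,8,2)$ by their first and third rows.

| | First row | Third row | Descents |
|---|---|---|---|
| $T_1$ | $1,2,\dots,9$ | $13,17$ | $9,12,16$ |
| $T_2$ | $1,2,3,4,6,7,8,9,19$ | $10,17$ | $4,9,16$ |
| $T_3$ | $1,2,3,4,6,7,8,9,19$ | $10,13$ | $4,9,12$ |
| $T_4$ | $1,2,3,4,6,7,8,9,19$ | $13,17$ | $4,9,12,16$ |
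| $T_5$ | $1,2,3,4,6,7,8,9,16$ | $10,13$ | $4,9,12,16$ |

**Lemma 3.** *Let $T$ be admissible.*

1. *$T\le_LT_1$ if and only if $4\notin\operatorname{Des}(T)$.*
2. *$T\le_LT_2$ if and only if $12\notin\operatorname{Des}(T)$.*
3. *$T\le_LT_3$ if and only if $16\notin\operatorname{Des}(T)$.*
4. *If $4\in\operatorname{Des}(T)$, then $T\le_LT_4$ if and only if $10$ is not in the third row of $T$.*

*Consequently, the set $\{i:T\le_LT_i\}$ determines the type of $T$. Moreover, at most five admissible tableaux have shape $(9,8,2)$.*

*Proof.* The "only if" assertions follow from (K1). For the fourth, first restrict to positions 1–10 using (K2).

For the converses, define permutations
$$p_K=(11,\dots,19\mid1,\dots,10)\,s_K,\qquad q_K=(12,13,14,15,1,16,\dots,19\mid2,\dots,11)\,s_K.$$
Consider the following operation on $x$. Keep its $j$ smallest values in place. Renumber the other entries, preserving their order within each part, so that those on the left exceed those on the right. Then replace the pattern of these right entries by any pattern in the same left cell. By (K3) and the weak order, the result is $\ge_Lx$. We apply this as follows.

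- If $4\notin\operatorname{Des}(T)$, taking $j=0$ gives $x\le_Lp_K$.
- In case 1 we have $x(5)=1$. Taking $j=1$ gives $x\le_Lq_K$.
- In case 2 we have $x(10)=1$ and $x(5)=2$. Taking $j=2$ gives $x\le_Ls_1q_K$.
- In case 3 we have $x(t)=1$ and $x(5)=2$. Take $j=2$ and the right pattern $s_{K\setminus\{\min K\}}$. The value $3$ is now in position 10, so $\kappa_1$ interchanges the values $1$ and $2$. The result has the same left part as $q_K$, and its right part lies in the cell of $s_K$. Thus $x\le_Lq_K$.

In the left weak order, each of $p_K$, $q_K$ and $s_1q_K$ increases with $K$, and $q_K\le s_1q_K$. Insertion gives
$$Q(p_{\{12,16\}})=T_1,\quad Q(s_1q_{\{16\}})=T_2,\quad Q(s_1q_{\{12\}})=T_3,\quad Q(q_{\{12,16\}})=T_4.$$

It remains to show that $p_{\{c\}}\le_Ls_1q_{\{c\}}$ for $c=12,16$. Let $p'$ have left part $10,11,12,13,14,16,17,18,19$, the value $15$ in position $c$, and the values $1,\dots,9$ in increasing order in the other positions. Then $p'<s_{13}p'$ in the left weak order. Insertion gives
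$$Q(p')=Q(p_{\{c\}}),\qquad Q(s_{13}p')=Q(s_1q_{\{c\}}).$$
This proves the four equivalences. They determine the type, because $10$ cannot lie in the third row when $4\notin\operatorname{Des}(T)$.

Finally, $p_K$ and $q_K$ have $|K|$ boxes below the second row, and $s_1q_K$ has $|K|+1$. By dominance, an admissible tableau of shape $(9,8,2)$ must therefore have the type of one of $T_1,\dots,T_5$. Lemma 2 gives the last assertion. ∎

## 6. The classes $[\theta_xL_d]$ are distinct

In this section $v=1$, and we work in $\mathbb RW$. We first record some $\mu$-values for two rearrangements of the content $(3,3,2^6,1)$. In both lists, $Q(w_i)=T_i$ and $Q(z_i)=Q(d)$.

**List I: content $(3,3,2^6,1)$.** The last column counts the strict inversions of the word, which is its length minus $12$.

| | Word | Inversions |
|---|---|---|
| $w_1$ | $123456789\mid1231456278$ | 57 |
| $w_2$ | $123415678\mid1234567289$ | 42 |
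| $w_3$ | $123415678\mid1232456789$ | 38 |
| $w_4$ | $123415678\mid2341567289$ | 45 |
| $w_5$ | $123415678\mid1232459678$ | 41 |
| $z_2$ | $123415678\mid1232567489$ | 41 |
| $z_3$ | $123415678\mid1232457689$ | 39 |

By (K4),
$$\begin{gathered}\mu(w_2,z_2)=\mu(w_3,z_3)=1,\qquad\mu(w_3,z_2)=0,\\ \mu(w_i,z_2)=\mu(w_i,z_3)=0\quad(i=1,4,5).\end{gathered}\tag{3}$$
The first two pairs are Bruhat neighbours. The next value uses the descent $16$. The remaining values vanish by parity.

**List II: content $(1,2^6,3,3)$.** All six words have right part $2384569789$. Their left parts are as follows.

| $i$ | $w_i$ | $z_i$ |
|---|---|---|
| 1 | $123456789$ | $123546789$ |
| 4 | $234516789$ | $134526789$ |
| 5 | $123845679$ | $123745689$ |

The left parts of $w_1,w_4,w_5$ have lengths $0,4,4$, and those of $z_1,z_4,z_5$ have lengths $1,3,3$. By (K4),
$$\mu(w_1,z_1)=1,\qquad\mu(w_i,z_j)=\delta_{ij}\quad(i=1,4,5;\ j=4,5).\tag{4}$$

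By Lemma 1 and (O), these nonzero values show that every $T_i$ is admissible. By Lemma 3, the $T_i$ are all the admissible tableaux of shape $(9,8,2)$.

Let $\mathcal I\subset\mathbb RW$ be the two-sided ideal spanned by the $C_w$ with $\operatorname{sh}(w)\trianglelefteq(9,8,2)$.

**Lemma 4.** *If $Y\in\mathcal I$ and $Y[L_d]=0$, then no $C_w$ with $Q(w)\in\{T_1,\dots,T_5\}$ occurs in $Y$.*

*Proof.* Let $B(X,Y)$ be the coefficient of $C_d$ in $X^*Y$, where $w^*=w^{-1}$. This form is symmetric and invariant under left multiplication by $W$. By (1), its radical is the annihilator of $[L_d]$. By (O), it induces a nonzero form on the cell module of $d$. That module is irreducible, so the induced form is definite.

Let $S$ be the cell module of shape $(9,8,2)$, with basis $c_P$ indexed by insertion tableaux. By (K1) there is a module map
$$\phi:\mathcal I\to S\otimes\mathbb R^5$$
sending $C_w$ to $c_{P(w)}\otimes e_i$ if $Q(w)=T_i$, and to zero otherwise. Since $S$ is absolutely irreducible, the image of $\mathcal I\cap\operatorname{rad}B$ has the form $S\otimes N$ for a subspace $N\subseteq\mathbb R^5$. We must show that $N=0$.

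Let $\alpha\in N$, and let $\mathbf m$ be either of the two contents above. Let $w_i$ be the unique word of content $\mathbf m$ with $Q(w_i)=T_i$. All five have insertion tableau $P=P(w_{\mathbf m})$.

Choose $Y\in\mathcal I\cap\operatorname{rad}B$ with $\phi(Y)=c_P\otimes\alpha$. Multiply $Y$ on the left by the idempotent $C_{w_{\mathbf m}}/|W_{\mathbf m}|$, which fixes $c_P$. Then discard the terms $C_u$ with $u\not\le_Ld$, which lie in $\operatorname{rad}B$. No partition lies strictly between $(9,7,3)$ and $(9,8,2)$. We obtain
$$Y_1+Y_0\in\operatorname{rad}B,\qquad Y_1=\sum_i\alpha_iC_{w_i},$$
with $Y_0$ supported on the left cell of $d$.

Since $\ell(w_{\mathbf m})=12=a(d)-1$, Lemma 1 and (2) give
$$\bar M_{w_i}=\bigoplus_{z\sim_Ld}\bar L_z^{\oplus\mu(w_i,z)}.$$
Hence $B(C_{w_i},C_{w_j})=0$, and $B(C_{w_i},C_z)=|W_{\mathbf m}|\,\mu(w_i,z)$ for words $z\sim_Ld$ of content $\mathbf m$.

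It follows that $B(Y_0,Y_0)=B(Y_1,Y_1)=0$, so $Y_0=0$ by definiteness. Therefore $Y_1\in\operatorname{rad}B$, and
$$\sum_i\alpha_i\,\mu(w_i,z)=0$$
for all such $z$. This holds for both contents, with the same $\alpha$. Now (3) gives $\alpha_2=\alpha_3=0$. Then (4) gives $\alpha_4=\alpha_5=0$, and finally $\alpha_1=0$. ∎

*End of the proof of Theorem A.* Suppose that $C_x[L_d]=C_{x'}[L_d]\ne0$. Then $Q(x)$ and $Q(x')$ are admissible.

First, $P(x)=P(x')$; this step is known [CM2]. Indeed, the sign automorphism of $\mathbb RW$ sends $C_x[L_d]$ to $\pm[L_{xw_0}]C_{w_0d}$, by the Kazhdan–Lusztig inversion formula. By the right-handed version of (O), this nonzero element determines the right cell of $xw_0$, and hence that of $x$.

Next, let $u$ have shape $(9,8,2)$ and let $Q(w)=T_i$. Lemma 4 applies to $C_u(C_x-C_{x'})$ and gives
$$h_{u,x,w}(1)=h_{u,x',w}(1).$$
Now $h_{u,x,w}=[\theta_xL_{w^{-1}}:L_{u^{-1}}]$. By (O), this is nonzero for some such $u$ exactly when $x\le_Lw$. So $Q(x)$ and $Q(x')$ lie below the same $T_i$.

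By Lemma 3, these two tableaux have the same type. They also have the same shape, so they are equal by Lemma 2. Hence $x=x'$, which proves (d). Together with Section 4, this proves Theorem A. ∎

## 7. Proof of Theorem B

Work with $\mathfrak{gl}_8$, and take the blocks of $\mathcal O$ whose $\rho$-shifted highest weights have coordinates in a fixed set of four consecutive integers. They are indexed by compositions $\mathbf m=(m_1,\dots,m_4)$ of $8$, where zero parts are allowed, and they have stabilisers $W_{\mathbf m}$. Translation functors $E_i,F_i$ give a categorical $\mathfrak{sl}_4$-action [CR, BLW]. The functor $E_i$ replaces $(m_i,m_{i+1})$ by $(m_i+1,m_{i+1}-1)$. Put
$$\Theta=E_1E_3E_2^{(2)}E_1E_3:\quad(2,2,2,2)\to(3,1,3,1)\to(3,3,1,1)\to(4,2,2,0).$$

**The functor $T^{\rm out}\Theta T^{\rm on}$ is indecomposable.** Fix a flag $U_2\subset U_4\subset U_6\subset\mathbb C^8$, where subscripts are dimensions. Consider the smooth six-dimensional variety of subspaces satisfying
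$$U_2\subset A_3\subset U_4,\qquad U_6\subset A_7,\qquad U_4\subset V_6\subset A_7,\qquad A_3\subset V_4\subset V_6.$$
In the convolution description of the Hecke algebra, the class of our functor is given by the direct image of the constant sheaf under the map to $(V_4,V_6)$.

The subspace $A_3$ is determined by $(V_4,V_6)$ unless $V_4=U_4$. The subspace $A_7$ is determined unless $V_6=U_6$. Each equality defines a locus of codimension $3$ in the image and contributes a factor $\mathbb P^1$ to the fibre. Together they define a point, of codimension $6$.

So the map is birational and small, and the class is a single Kazhdan–Lusztig basis element. The generic relative position is the word $11213231$, which is $x=43628571$. Hence $T^{\rm out}\Theta T^{\rm on}\cong\theta_x$. It suffices to show that $\Theta L$ is decomposable, where $L=T^{\rm on}L_y$.

**Passage to a quiver Hecke algebra.** Let $\mathcal C$ be the parabolic subcategory of these blocks for the Levi subalgebra $\mathfrak{gl}_2^{\oplus4}$. It categorifies $(\Lambda^2\mathbb C^4)^{\otimes4}$. Let $R$ be the cyclotomic quiver Hecke algebra of type $A_3$ and highest weight $4\omega_2$.

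There is a Serre quotient functor $\mathbb U:\mathcal C\to R\text{-mod}$ that commutes with the categorical actions, where $E_i$ acts on $R$-modules by $i$-restriction [BLW, Section 2]. It is defined by the projective-injective modules. Thus the simple modules it does not kill are those in the maximal cell of $\mathcal C$; compare [MS1, Section 2].

The permutation $y=48372615$ has ascents at $1,3,5,7$ and shape $(2,2,2,2)$. So $L\in\mathcal C$, and $N=\mathbb UL$ is simple. By biadjointness, $\Theta L$ has no nonzero submodule or quotient killed by $\mathbb U$. Therefore
$$\operatorname{End}(\Theta L)\cong\operatorname{End}(\Theta N).$$
We construct a non-scalar involution in this algebra.

The simple $R$-modules form the crystal of semistandard tableaux of shape $(4,4)$ with entries at most $4$. Since $y$ has left descents $s_1,s_2,s_3,s_5,s_6,s_7$, it survives translation to the wall $(4,0,4,0)$. So $E_1^{(2)}E_3^{(2)}N\ne0$. This characterises $N$ among the simple modules of its weight: its tableau is $1122/3344$.

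**The involution.** Orient the quiver as $1\to2\leftarrow3$; the algebra is independent of the orientation up to isomorphism. Denote its idempotents by $e(\mathbf i)$, its dots by $\xi_r$, and its crossings by $\psi_r$.

Interchanging the colours $1$ and $3$ defines an automorphism $\sigma$ of $R$. The root weight $2\alpha_1+4\alpha_2+2\alpha_3$ of $N$ and the characterisation above are both symmetric in $1$ and $3$. So $N$ is isomorphic to its twist by $\sigma$. By Schur's lemma, there is a linear involution $\sigma_N$ of $N$ with $\sigma_Nr=\sigma(r)\sigma_N$ for all $r\in R$.

We have $\Theta N=\varepsilon N$, where $\varepsilon$ is the product of $e(2,2,1,3,2,2,1,3)$ and a primitive nil-Hecke idempotent on strands $5,6$. The module structure of $\Theta N$ is the action on strands $1,2$. Put
$$\tau=\psi_3\psi_7\sigma_N.$$
This operator preserves $\varepsilon N$ and commutes with the action on strands $1,2$. The colours $1$ and $3$ are not adjacent, so on $\varepsilon N$ we have
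$$\tau^2=1,\qquad\tau\xi_7=\xi_8\tau.$$
It remains to show that $\xi_7\ne\xi_8$ on $\varepsilon N$.

For a simple module $X$ with $E_iX\neq0$, the module $E_iX$ has simple top and socle $\tilde e_iX$. The dot acts on $E_iX$ with nilpotency order $\max\{k:E_i^kX\ne0\}$ [CR, Proposition 5.20].

Hence $E_1E_3N$ has the quotient $E_1\tilde e_3N$, on which $\xi_8$ acts by zero and $\xi_7$ does not. So the image of $\xi_7-\xi_8$ on $E_1E_3N$ has $\tilde e_1\tilde e_3N$ as a composition factor. The exact functor $E_1E_3E_2^{(2)}$ does not kill this factor, because in the crystal
$$1122/3344\ \xrightarrow{\ \tilde e_1\tilde e_3\ }\ 1112/3334\ \xrightarrow{\ \tilde e_2^{\,2}\ }\ 1112/2234\ \xrightarrow{\ \tilde e_1\tilde e_3\ }\ 1111/2233.$$

Thus $\xi_7\ne\xi_8$ on $\Theta N$, and $\tau$ is not scalar. The two nonzero idempotents $(1\pm\tau)/2$ decompose $\Theta L$, and hence also $\theta_xL_y$. ∎

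## 8. Proof of Corollary C

Embed $S_m$ in $S_n$ in the standard way. Put $c=w_0^{(m)}w_0^{(n)}$, the product of the two longest elements. The modules $L_{yc}$ with $y\in S_m$ are parabolically induced, and $[L_{yc}]=[L_y]c$. They generate a Serre subcategory equivalent to the principal block for $\mathfrak{sl}_m$, compatibly with the $\theta_x$ for $x\in S_m$ [CMZ].

With $m=8$, this carries Theorem B to every $n\ge8$. For $n\le7$ the indecomposability conjecture is proved in [CMZ, CM1].

Now take $m=19$. The module $L_{dc}$ is Kostant negative by Theorem A and [Kå, Theorem 1.1], which says that this induction preserves the answer to Kostant's problem.

Write $x\in S_n$ as $ux_0$, with $x_0\in S_{19}$ and $u$ a minimal coset representative. By [G1], at $v=1$ the element $C_x$ equals $uC_{x_0}$ plus a combination of terms $u'C_{x_1}$, where $u'<u$ is a minimal coset representative and $x_1\ge_Lx_0$ in $S_{19}$.

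If $C_{x_0}[L_d]=0$, it follows that $C_x[L_{dc}]=0$. Otherwise $C_x[L_{dc}]$ determines $u$ and $C_{x_0}[L_d]$, so it determines $x$ by Theorem A. Hence the nonzero modules $\theta_xL_{dc}$ are pairwise non-isomorphic.

This property and Kostant negativity both depend only on the annihilator of the simple module, by [CM2, Proposition 22] and [MS2, Theorem 61]. So both hold for the involution with the same annihilator. ∎
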